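\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fps}{{\mathfrak{p}^{\ast}}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\kt}{\widetilde{k}}
\newcommand{\kc}{k_{\infty}^{c}}
\DeclareMathOperator{\Gal}{Gal}

\title[Weak Greenberg's generalized conjecture]
{A short proof of Murakami's theorem on weak Greenberg's generalized conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an imaginary quadratic field $k$ and an odd prime $p$ split in $k$.
Murakami gave sufficient conditions for the unramified Iwasawa module of the
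$\Z_p^2$-extension of $k$, when non-zero, to contain a non-zero pseudo-null
submodule. We give a short proof of his theorem by looking at inertia groups.
The proof uses no characteristic ideals, and it shows that his square-freeness
hypothesis can be dropped. We also show that the hypothesis of his second
theorem makes the whole module pseudo-null.
\end{abstract}

\maketitle

\section{Introduction}\label{In}

Fix a prime number $p$. For an algebraic extension $K$ of $\Q$, write $L_K$ for
its maximal unramified abelian pro-$p$ extension, and put $X_K=\Gal(L_K/K)$.
For a number field $k$, let $\kt$ be the composite of all its $\Z_p$-extensions.
Then $X_{\kt}$ is a finitely generated torsion module over
$\Lambda=\Z_p[[\Gal(\kt/k)]]$ (\cite{Iw}, \cite{Gr73}). Such a module is called
pseudo-null when its annihilator has height at least two, or equivalently when
it is killed by two coprime elements.

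\begin{conj}[Greenberg's generalized conjecture (GGC), \cite{Gr01}]
The $\Lambda$-module $X_{\kt}$ is pseudo-null.
\end{conj}

The following consequence of GGC was singled out by Nguyen Quang Do \cite{Ng}
in the totally real case and by Wingberg \cite{Wi} in general.

\begin{conj}[Weak GGC]
Either $X_{\kt}=0$, or $X_{\kt}$ contains a non-zero pseudo-null
$\Lambda$-submodule.
\end{conj}

From now on $p$ is odd, $k$ is imaginary quadratic, and $p$ splits in $k$ as
$\fp\fps$. Thus $\Gal(\kt/k)\cong\Z_p^2$. We write $\kc$ for the cyclotomic
$\Z_p$-extension of $k$, and $N_\infty$ (respectively, $N_\infty^\ast$) for the
$\Z_p$-extension unramified outside $\fp$ (respectively, $\fps$). The
decomposition groups of $\fp$ and $\fps$ in $\Gal(\kt/k)$ are denoted by
$\fD_\fp$ and $\fD_\fps$.

\begin{defn}[\cite{Mu}]
The field $k$ is \emph{$p$-split $p$-rational} if
\[
\kt^{\fD_\fp}\subset L_k,\qquad L_k\subset\kt,\qquad \kt^{\fD_\fp}\neq k .
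\]
\end{defn}

Our aim is a short proof of the following

\begin{thm}\label{main}
Suppose that $k$ is not $p$-split $p$-rational and that the Iwasawa invariant
$\lambda(N_\infty/k)$ vanishes. Then weak {\rm GGC} is true for $p$ and $k$.
\end{thm}

Murakami \cite[Theorem 1.1]{Mu} proved this under the further hypothesis that
the characteristic ideal of $X_{\kc}$ has a square-free generator. Assuming that
weak GGC fails, he constructs a two-variable annihilator of $X_{\kt}$, uses
square-freeness to compare $X_{\kt}$ with a cyclic module, and specializes the
annihilator along three $\Z_p$-extensions. This leads to two incompatible bounds
for a $\Z_p$-rank, each of which is proved in two cases.

We start from the same point as he does, a criterion of Fujii \cite{Fu}: if weak
GGC fails, then every abelian pro-$p$ extension of $\kt$ unramified outside
$\fp$ is unramified. We then apply the criterion to two particular extensions
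and read off the three conditions of the definition. The first extension is the
maximal abelian pro-$p$ extension of $\kt^{\fD_\fps}$ unramified outside $p$.
Its inertia groups above $\fp$ must have rank one, which gives
$\kt^{\fD_\fp}\subset L_k$. The second comes from the maximal abelian pro-$p$
extension of $N_\infty$ unramified outside $\fp$. It shows that $X_{N_\infty}$
is zero if it is finite, which gives the other two conditions. No characteristic
ideal and no division into cases is needed. Neither is transcendence theory or
the Ferrero--Washington theorem.

To cover the fields excluded above, let $p^s=[L_k\cap\kt:k]$, let $H$ be the
$(s+1)$-st layer of $N_\infty^\ast/k$, and put $H_\infty=HN_\infty$. For
$p$-split $p$-rational $k$, Murakami \cite[Theorem 1.2]{Mu} deduced weak GGC
from $\lambda(H_\infty/H)=0$. A direct argument gives more.

\begin{thm}\label{main2}
If $\lambda(H_\infty/H)=0$, then {\rm GGC} is true for $p$ and $k$, whether or
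not $k$ is $p$-split $p$-rational.
\end{thm}

The two main steps towards Theorem \ref{main} (Propositions \ref{dec} and
\ref{fin}) make no assumption on $\lambda$-invariants, so they also give the
following

\begin{cor}\label{cor}
Weak {\rm GGC} is true for $p$ and $k$ if $\fD_\fp\neq\fD_\fps$, or if
$X_{N_\infty}$ has a non-zero finite $\Lambda$-submodule.
\end{cor}

We recall some related work. Minardi \cite{Mi} proved GGC for $k$ when $p$ does
not divide the class number, by descending from $\kt$ to $N_\infty$, and Ozaki
\cite{Oz01} treated the case where $\lambda(N_\infty/k)=0$ and a prime above $p$
does not split in $N_\infty$. We use the same kind of descent at the end of
Section \ref{pf1} and in Section \ref{pf2}. Fujii's criterion is an analogue of a
result of Ozaki \cite{Oz97} for totally real fields. Yanagisawa has extended
Ozaki's result to $\Z_p$-extensions such as $N_\infty/k$
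\cite[Theorem 1.7]{Ya1}, and has studied the criterion over CM-fields
\cite{Ya2}. Inertia groups at primes of degree one, and Leopoldt's conjecture
for a layer of $N_\infty$, already appear in \cite[Sections 4 and 6]{Mu}, where
they give the upper bounds for ranks.

Section \ref{Pre} fixes notation and collects known facts. We include proofs of
all those that are not textbook material, Fujii's criterion among them. The one
exception is the vanishing of the $\mu$-invariant, which we quote, as \cite{Mu}
does, to pass from $\lambda=0$ to finiteness. Section \ref{Dec} compares the two
decomposition groups. Theorems \ref{main} and \ref{main2} are proved in Sections
\ref{pf1} and \ref{pf2}, and Section \ref{Ex} gives examples.

\section{Preliminary}\label{Pre}

\subsection{}
Let $\mathfrak{a}$ be one of $\fp$, $\fps$, $p$. We write $M_{\mathfrak a}(K)$
for the maximal abelian pro-$p$ extension of $K$ unramified outside the primes
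above $\mathfrak a$, and put $X_{\mathfrak a}(K)=\Gal(M_{\mathfrak a}(K)/K)$.
The $n$-th layer of $N_\infty/k$ is denoted by $N_n$. For a finite extension
$F/k$, let $E_F$ be its unit group. For a prime $v\mid p$ of $F$, let $U_v$ be
the pro-$p$ completion of the unit group of $F_v$, which has $\Z_p$-rank
$[F_v:\Q_p]$. Put $U_{\mathfrak a}(F)=\prod_{v\mid\mathfrak a}U_v$.
We use the following three facts.

\smallskip
(F1) Class field theory gives an exact sequence
\[
E_F\otimes\Z_p\to U_{\mathfrak a}(F)\to X_{\mathfrak a}(F)\to
\mathrm{Cl}_F\otimes\Z_p\to 0,
\]
in which the image of $U_v$ is the inertia group of $v$.

(F2) Let $K'/K$ be a $\Z_p$-extension with topological generator $\gamma$. Let
$M/K'$ be an abelian pro-$p$ extension, Galois over $K$, and put $A=\Gal(M/K')$.
Then $A/(\gamma-1)A=\Gal(M'/K')$, where $M'$ is the maximal abelian extension of
$K$ in $M$. By Nakayama's lemma, $M'=K'$ implies $A=0$
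(see \cite[\S13.3]{Wa}).

(F3) If $F/k$ is a finite abelian extension, then $X_{FN_\infty}$ is finitely
generated over $\Z_p$. Hence it is finite when $\lambda(FN_\infty/F)=0$. This is
due to Gillard \cite{Gi} and Schneps \cite{Sc} for $p\geq5$, and to
Oukhaba--Vigui\'e \cite{OV} for $p=3$.

\begin{lem}\label{local}
Let $M/F$ be an abelian pro-$p$ extension of a number field, and let $v$ be a
prime of $F$ with $F_v=\Q_p$. If $v$ is infinitely ramified in an intermediate
field $K$, then $M/K$ is unramified above $v$.
\end{lem}

\begin{proof}
The inertia group of $v$ is a quotient of $U_v\cong\Z_p$ and has infinite image
in $\Gal(K/F)$. Hence it injects into $\Gal(K/F)$.
\end{proof}

Since $\fp$ and $\fps$ are totally ramified in $\kc$, the lemma shows that
$\kt/\kc$ is unramified. So the inertia groups
$\fI_\fp,\fI_\fps\subset\Gal(\kt/k)$ map isomorphically onto $\Gal(\kc/k)$, and
their fixed fields are $\Z_p$-extensions of $k$. That is,
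\begin{equation}\label{inertia}
\fI_\fp=\Gal(\kt/N_\infty^\ast)\cong\Z_p,\qquad
\fI_\fps=\Gal(\kt/N_\infty)\cong\Z_p .
\end{equation}
As $L_k/k$ is finite, $\fp$ is infinitely ramified in $N_\infty$. By the lemma
again, $\kt/N_\infty$ is unramified above $\fp$, and therefore
\begin{equation}\label{unr}
L_{\kt}/N_\infty\ \text{ is unramified outside }\fps .
\end{equation}

\subsection{}
The next lemma is a case of Brumer's theorem \cite{Br}. For cyclic
$p$-extensions a familiar elementary argument suffices.

\begin{lem}\label{leo}
Let $F=N_n$ and $\mathfrak q\in\{\fp,\fps\}$. Then
$E_F\otimes\Z_p\to U_{\mathfrak q}(F)$ is injective.
\end{lem}

\begin{proof}
The kernel $W$ is torsion-free, because $F$ is unramified at $\fps$ and so
contains no primitive $p$-th root of unity. By the unit theorem, the
$\Gal(F/k)$-module $E_F\otimes\Q$ is isomorphic to
$\bigoplus_{i=1}^n\Q[x]/(\Phi_{p^i})$, where $x$ acts as a generator. The
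cyclotomic polynomials $\Phi_{p^i}$ are distinct and irreducible over $\Q_p$, so
every submodule of $E_F\otimes\Q_p$ is spanned by some of these summands. Thus
if $W\neq0$, then $W$ contains $\varepsilon\otimes1$ for a unit $\varepsilon$ of
infinite order. This is impossible, since a unit with trivial image in $U_v$ is
a root of unity.
\end{proof}

\begin{lem}[{Greenberg \cite[p.~94]{Gr78}}]\label{nofin}
The module $X_\fp(N_\infty)$ has no non-zero finite $\Lambda$-submodule.
\end{lem}

\begin{proof}
Let $P_n$ be the group of elements of $N_n^\times$ prime to $\fp$, and $J_n$ the
group of fractional ideals of $N_n$ prime to $\fp$. By (F1) and Lemma \ref{leo},
the reciprocity map gives an exact sequence
\[
0\to P_n\otimes\Z_p\to U_\fp(N_n)\oplus(J_n\otimes\Z_p)\to X_\fp(N_n)\to0 .
\]
Let $m\geq n$. The middle term for $n$ injects into the middle term for $m$, and
$(P_m\otimes\Z_p)^{\Gal(N_m/N_n)}=P_n\otimes\Z_p$ because $\Z_p$ is flat over
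$\Z$. Hence the induced map $j\colon X_\fp(N_n)\to X_\fp(N_m)$ is injective.

Now let $x=(x_n)_n$ lie in a finite submodule of
$X_\fp(N_\infty)=\varprojlim X_\fp(N_n)$. The transition maps are induced by
norms, so $j(x_n)=\sum_{i=0}^{p^{m-n}-1}\gamma^i x_m$, where $\gamma$ generates
$\Gal(N_\infty/N_n)$. For large $m$ the operator $\sum_i\gamma^i$ kills the
finite submodule. Therefore $x_n=0$ for every $n$.
\end{proof}

\subsection{}
We need one direction of Fujii's criterion. The proof is the known one: compare
\cite[Lemma 3.1]{Ya2} for its first paragraph and
\cite[Proposition 3.12]{Mu} for the rest.

\begin{prop}[{Fujii \cite[Theorem 2]{Fu}}]\label{fujii}
If weak {\rm GGC} fails for $p$ and $k$, then $M_\fp(\kt)=L_{\kt}$.
\end{prop}

\begin{proof}
By the Kronecker--Weber theorem, $M_p(\Q)$ is the $\Z_p$-extension $\Q_\infty$
of $\Q$, so $X_p(\Q_\infty)=0$ by (F2). Since $p$ is odd, $X_p(\Q_\infty)$ is the
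plus part of $X_p(\kc)$. Thus complex conjugation acts on $X_p(\kc)$ as $-1$,
and preserves every closed subgroup. It follows that $M_\fp(\kc)$ equals its
conjugate $M_\fps(\kc)$, that is, $M_\fp(\kc)=L_{\kc}$.

Let $\sigma$ generate $\Gal(\kt/\kc)$ and put $S=\sigma-1$. As $\kt/\kc$ is
unramified, (F2) gives
\[
X_\fp(\kt)/SX_\fp(\kt)=\Gal(M_\fp(\kc)/\kt)=\Gal(L_{\kc}/\kt)=X_{\kt}/SX_{\kt}.
\]
Put $Y=\ker(X_\fp(\kt)\to X_{\kt})$. By the snake lemma, the kernel $X_{\kt}[S]$
of $S$ on $X_{\kt}$ maps onto $Y/SY$.

The module $X_{\kt}/SX_{\kt}\subset X_{\kc}$ is torsion over $\Lambda/(S)$ by
Iwasawa's theorem \cite[\S13.3]{Wa}. By Nakayama's lemma the localization of
$X_{\kt}$ at the prime ideal $(S)$ is zero, so some element coprime to $S$ kills
$X_{\kt}$. Hence $X_{\kt}[S]$ is pseudo-null, and it vanishes by hypothesis.
Thus $Y=SY$, and $Y=0$.
\end{proof}

\section{The decomposition of the prime $p$}\label{Dec}

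\begin{prop}\label{dec}
If weak {\rm GGC} fails for $p$ and $k$, then $\fD_\fp=\fD_\fps$ and
$\kt^{\fD_\fp}\subset L_k$.
\end{prop}

\begin{proof}
Let $F$ be a finite extension of $k$ in $\kt^{\fD_\fps}$. It is a layer of
$N_\infty$ by \eqref{inertia}. Since $\fps$ splits completely in $F$, Lemma
\ref{local} shows that $M_p(F)/\kt$ is unramified above $\fps$. By Proposition
\ref{fujii} it is then unramified everywhere. So, for a prime $w\mid\fp$ of $F$,
the inertia group of $w$ in $X_p(F)$ embeds in $\fI_\fp\cong\Z_p$.

On the other hand, this inertia group is isomorphic to $U_w$ by (F1). Indeed, an
element of $E_F\otimes\Z_p$ whose image in $U_p(F)$ lies in the factor $U_w$ has
trivial image in $U_\fps(F)$, so it is trivial by Lemma \ref{leo}. Comparing
ranks, we get $F_w=\Q_p$. Hence $\fp$ splits completely in $F$.

This proves $\fD_\fp\subset\fD_\fps$, and complex conjugation gives the reverse
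inclusion. The common fixed field is unramified over $k$ at both primes above
$p$, so it lies in $L_k$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

\begin{prop}\label{fin}
If weak {\rm GGC} fails for $p$ and $k$, then $X_{N_\infty}$ has no non-zero
finite $\Lambda$-submodule.
\end{prop}

\begin{proof}
By Proposition \ref{fujii} we have $M_\fp(N_\infty)\subset M_\fp(\kt)=L_{\kt}$.
So $M_\fp(N_\infty)/N_\infty$ is unramified above $\fp$ by \eqref{unr}. Thus
$X_{N_\infty}=X_\fp(N_\infty)$, and Lemma \ref{nofin} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\lambda(N_\infty/k)=0$ and that weak GGC fails. We check that $k$
is $p$-split $p$-rational.

The inclusion $\kt^{\fD_\fp}\subset L_k$ is part of Proposition \ref{dec}.

The module $X_{N_\infty}$ is finite by (F3), hence zero by Proposition
\ref{fin}. Therefore $L_k\subset L_{N_\infty}=N_\infty\subset\kt$.

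Finally, suppose that $\kt^{\fD_\fp}=k$. Since $\fD_\fp=\fD_\fps$, the field
$N_\infty$ has only one prime above $\fps$. Let $L'$ be the maximal abelian
extension of $N_\infty$ in $L_{\kt}$. By \eqref{unr} no other prime ramifies in
$L'/N_\infty$, and as $X_{N_\infty}=0$, this prime is totally ramified. But
$L'/\kt$ is unramified, so $L'=\kt$. Now (F2) gives $X_{\kt}=0$, contrary to the
failure of weak GGC. Hence $\kt^{\fD_\fp}\neq k$.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{pf2}

We first recall why $\fps$ is finitely decomposed in $N_\infty$
(cf.\ \cite[Lemma 3.1]{Mi}). Let $\varphi\in\Gal(N_\infty/k)$ be its Frobenius
element, and write $(\fps)^t=(\pi)$ with $t\geq1$. The local reciprocity map
$r\colon U_\fp(k)\to\Gal(N_\infty/k)$ is injective, because $\fp$ is infinitely
ramified. The reciprocity law gives
\begin{equation}\label{frob}
\varphi^t=r(\pi)^{-1}.
\end{equation}
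As $\pi$ is not a root of unity, $\varphi$ generates an open subgroup.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\rho$ generate $\fI_\fps=\Gal(\kt/N_\infty)$. By \eqref{inertia} we have
$N_\infty\cap N_\infty^\ast=L_k\cap\kt$. Hence $[H_\infty:N_\infty]=p$, and
$\rho^p$ generates $\Gal(\kt/H_\infty)$. Let $A$ be the abelianization of
$\Gal(L_{\kt}/H_\infty)$. It contains $X_{\kt}/(\rho^p-1)X_{\kt}$ by (F2).

By \eqref{unr}, the non-trivial inertia groups in $A$ belong to the finitely
many primes of $H_\infty$ above $\fps$. Each of these primes is fixed by $\rho$,
so its inertia group is stable under $\rho$. This group embeds equivariantly in
$\Gal(\kt/H_\infty)\cong\Z_p$, so $\rho$ acts trivially on it. The quotient of
$A$ by all the inertia groups is $X_{H_\infty}$, which is finite by (F3). Thus
$A$ is finitely generated over $\Z_p$, and $\rho$ acts trivially on
$A\otimes_{\Z_p}\Q_p$.

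Put $\nu=1+\rho+\dots+\rho^{p-1}$. The module $Z=X_{\kt}/\nu X_{\kt}$ is a
subquotient of $A$, so $\nu$ acts on $Z\otimes_{\Z_p}\Q_p$ both as $0$ and as
$p$. Hence $Z$ is finite. Since $\nu$ lies in the maximal ideal of $\Lambda$,
the module $X_{\kt}$ has Krull dimension at most one. As $\Lambda$ is regular of
dimension three, $X_{\kt}$ is pseudo-null.
\end{proof}

\section{Numerical examples}\label{Ex}

The first condition in Corollary \ref{cor} can be tested by hand. We do this for
a family that Sands \cite{Sa} used to produce fields with $\lambda(\kc/k)>1$.

\begin{ex}
Let $t\geq2$ and $k=\Q(\sqrt{1-4p^t})$. The integer $\pi=(1+\sqrt{1-4p^t})/2$
satisfies $\pi+\overline\pi=1$ and $\pi\overline\pi=p^t$. So $p$ splits, and we
may label the primes so that $(\pi)=(\fps)^t$ and $\pi\equiv1\bmod\fp^t$. Let
$I=r(U_\fp(k))$ be the inertia group of $\fp$ in $\Gal(N_\infty/k)$. By
\eqref{frob} we have $\varphi^t\in I^{p^{t-1}}$. Since
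$\mathrm{ord}_p(t)\leq t-2$, it follows that $\varphi\in I^p$. Hence $\fp$
ramifies in the fixed field of $\varphi$, where $\fps$ splits completely. Thus
$\fD_\fp\neq\fD_\fps$, and weak GGC is true for $p$ and $k$.

The choice $p=3$, $t=5$ gives $\Q(\sqrt{-971})$, for which weak GGC is obtained
in \cite[Section 7]{Mu} with the help of machine computation.
\end{ex}

\end{document}
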